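\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\gp}{\nabla_{\!+}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Exponential mixing by randomly shifted flows]{Exponential mixing by randomly shifted flows: classification and optimal rates}
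\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a passive scalar of diffusivity $\kappa$ on the $d$-dimensional torus, advected by a fixed incompressible flow of finite energy that is shifted by a Brownian motion of diffusivity $\nu$. For every $\nu>0$, we show that the scalar is mixed exponentially fast, uniformly in $\kappa$, if and only if the values of the velocity field are not contained in an affine hyperplane. In the plane, this excludes only the shear flows. The rate is at least of order $\kappa+\nu/(1+\nu^2)$. Among estimates with an integrable random prefactor, this order is optimal for all bounded planar flows of zero mean. For cellular flows, the result removes the assumption of large $\nu$ from a theorem of Navarro-Fern\'andez and Seis and improves their rate from $\nu^{-5}$ to $\nu^{-1}$. The proof is based on a positive commutator estimate for the two-point equation that involves no derivative of the velocity.
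\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A dye that is stirred into an incompressible fluid is drawn out into ever thinner filaments, until molecular diffusion erases them. The speed of this process depends on the stirring. In a steady planar flow, every particle stays on its streamline and the filaments thin out slowly. If the vortices keep changing their position, the width of the filaments is expected to shrink exponentially in time. It is natural to ask how much randomness, and which structure of the flow, this transition requires.

We answer this question for flows that are displaced rigidly by a Brownian motion. The concentration $\theta$ of the dye then solves the \emph{passive scalar equation}
\begin{equation}\label{AD}
\partial_t\theta+v(x-Y_t)\cdot\nabla\theta=\kappa\Delta\theta,\qquad Y_t=\sqrt{2\nu}\,W_t,
\end{equation}
on $\T^d=(\R/2\pi\Z)^d$, $d\ge2$. Here $\kappa\ge0$ is the molecular diffusivity, $W$ is a standard Brownian motion in $\R^d$, and $\nu>0$ is the strength of the noise. The \emph{profile} $v\in L^2(\T^d;\R^d)$ is a fixed divergence-free field. Whenever $\kappa=0$, we assume in addition that $v$ has bounded variation. This serves only to make the Cauchy problem well posed, see Appendix~\ref{s:app}. We write $S_t$ for the solution operator on mean-zero functions, and we measure mixing by
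\[
\|S_t\|_{\mix}=\|S_t\|_{\dot H^1\to\dot H^{-1}}\le1.
\]

The model was introduced by Navarro-Fern\'andez and Seis \cite{NS} for the planar cellular profile
\begin{equation}\label{cell}
v(x)=(\sin x_1\cos x_2,\,-\cos x_1\sin x_2)
\end{equation}
and its tilted version $(\sin x_2,\sin x_1)$. They proved almost sure exponential mixing and enhanced dissipation, uniformly in $\kappa\in[0,1)$, provided that $\nu$ exceeds a large threshold. Their rate is of order $\nu^{-5}$. Their proof relies on explicit commutator computations, and they ask about flows that are not given explicitly.

There is one evident obstruction to mixing. We call $v$ \emph{degenerate} if $\xi\cdot v$ is constant for some $\xi\in\R^d\setminus\{0\}$, that is, if $v$ takes its values in an affine hyperplane. A planar profile is degenerate exactly when it is a shear flow plus a constant. Cellular flows are non-degenerate, and so are the ABC flows with at least two non-zero coefficients. Our main result says that there is no other obstruction, at any noise strength. We set
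\[
\gamma=\frac{\nu}{1+\nu^2},\qquad \Lambda=\kappa+\gamma .
\]

\begin{theorem}[Non-degenerate profiles]\label{T:main}
Let $v$ be non-degenerate. There are constants $c,C>0$, depending only on $v$, with the following property. For every $\nu>0$ and $\kappa\ge0$ there is a random constant $D\ge1$ with $\EX D\le C\gamma^{-2}$ such that, almost surely, for all $q\ge1$, all $t\ge0$ and all mean-zero data,
\begin{equation}\label{mixing}
\|\theta(t)\|_{\dot H^{-1}}\le D^{1/q}\,\e^{-c\Lambda t/q}\,\|\theta_0\|_{\dot H^1},
\end{equation}
and, if $\kappa\in(0,1]$,
\begin{equation}\label{diss}
\|\theta(t)\|_{L^2}\le\Big(\frac D\kappa\Big)^{1/q}\e^{-c\Lambda t/q}\,\|\theta_0\|_{L^2}.
\end{equation}
If $v$ is Lipschitz, then $D$ and the exceptional null set can be chosen independently of $\kappa$.
\end{theorem}

Thus the prefactor can be given a finite moment of any prescribed order. The choice $q=2$ in \eqref{diss} gives the factor $\kappa^{-1/2}$ found in \cite{NS}, and $q=\log(\e D/\kappa)$ shows that the dissipation time is at most of order $\Lambda^{-1}\log(\e D/\kappa)$. In \cite{BBPS21,CIS}, and in the proof given in \cite{NS}, a random constant is constructed for each $\kappa$ separately, with uniformly bounded moments. The last assertion of the theorem provides a single constant for all diffusivities.

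Almost sure exponential mixing was proved by Dolgopyat, Kaloshin and Koralov \cite{DKK} for flows that are white in time, and by Bedrossian, Blumenthal and Punshon-Smith \cite{BBPS21,BBPS22} for stochastically forced fluids. Lagrangian methods of this kind have since been applied to alternating shears \cite{BCZG,CIS}, to ABC flows \cite{CZNF}, to the standard map \cite{LS}, and to a pair of regularised vortices \cite{Shi}. We refer to \cite{Melzi} for an example in arbitrary dimension and to \cite{ACF} for stability under perturbations. These methods need a differentiable flow map, and typically require bracket and controllability conditions to be checked for each model. On the Eulerian side, Kraichnan-type models were treated in \cite{CZDG,LTZ}. A lower bound that is linear in the noise strength was obtained in \cite{BW} for the Lyapunov exponent of a class of weakly forced equations.

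The hypothesis of Theorem~\ref{T:main} is necessary. Degenerate profiles mix at best algebraically, however they are shifted.

\begin{theorem}[Degenerate profiles]\label{T:deg}
Let $v$ be degenerate. There is $c>0$ such that for every continuous path $Y$, every $t\ge0$ and every $0\le\kappa\le c(1+t)^{-(2d-1)}$,
\[
\|S_t\|_{\mix}\ge c\,(1+t)^{-2(d-1)}\qquad\text{and}\qquad\|S_t\|_{L^2\to L^2}\ge\tfrac12 .
\]
\end{theorem}

We turn to the sharpness of the rate. A \emph{first integral} of $v$ is a function $\psi$ with $v\cdot\nabla\psi=0$.

\begin{theorem}[Optimality]\label{T:opt}
Let $v\ne0$ be bounded.
\begin{enumerate}
\item[(a)] There are $c,C>0$, depending only on $v$, such that
\begin{equation}\label{lower}
\EX\|S_t\|_{\mix}\ge c\,\e^{-C\Lambda t}\qquad\text{for all }t\ge0,\ \kappa\ge0
\end{equation}
and all $\nu\ge2\|v\|_{L^2}$. If $v$ has a non-constant first integral in $H^1(\T^d)$, then \eqref{lower} holds for all $\nu>0$.
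\item[(b)] Let $\kappa=0$. For all $\nu,\lambda>0$, the random variable $\sup_t\e^{\lambda t}\|S_t\|_{\mix}$ has an infinite moment of some finite order.
\end{enumerate}
\end{theorem}

A planar profile of zero mean has its stream function as a first integral. Hence, for \emph{every} bounded planar profile of zero mean that is not a shear, and in particular for \eqref{cell}, the best mixing rate with an integrable prefactor is comparable to
\[
\kappa+\frac{\nu}{1+\nu^2}\qquad\text{for all }\nu>0\text{ and }\kappa\ge0 .
\]
In dimension $d$, the same holds for $v=(\sin x_2,\sin x_1,\sin2x_1,\dots,\sin((d-1)x_1))$, which has the first integral $\cos x_1-\cos x_2$. Part (b) shows that the rate in \eqref{mixing} has to depend on $q$. The moment bounds in \cite[Theorem 1.1]{NS} must therefore be read with the order fixed before the rate, as they are in \cite[Proposition 4.1]{NS}.

\begin{remark}[What remains open]
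Estimate \eqref{lower} concerns expectations. An almost sure exponential lower bound that is uniform in $\kappa$ is a form of Batchelor's conjecture. It is known for flows that are white in time \cite{CC,Stacy}, while the known rate for stochastic Navier--Stokes flows depends on $\kappa$ \cite{HPRY}. We do not prove such a bound for cellular flows. Proposition~\ref{P:path} gives one for a family of three-dimensional profiles, but only on average over an amplitude. We also do not determine the best rate for small $\nu$ in the absence of first integrals, or its exact dependence on $q$.
\end{remark}

The torus carries the normalised Lebesgue measure. Scalars may be complex valued, $\|\cdot\|$ and $\la\cdot,\cdot\ra$ refer to $L^2$, and $e_k(x)=\e^{ik\cdot x}$. The constants $c,C>0$ and those implicit in $\lesssim$ may change from line to line. They never depend on $\nu$, $\kappa$ or $t$.

\emph{Outline.} Section~\ref{s:strategy} reduces Theorem~\ref{T:main} to a decay estimate for the two-point equation, which is proved in Section~\ref{s:comm}. Section~\ref{s:mixing} converts that estimate into pathwise bounds. The lower bounds are proved in Section~\ref{s:lower}. Appendix~\ref{s:app} treats rough profiles and derives the averaged equations.

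\section{Strategy: The two-point equation}\label{s:strategy}

Non-degeneracy means that the quadratic form $\sum_{j\ne0}|\hat v(j)\cdot\xi|^2$ is positive definite on $\R^d$. The same is then true for a partial sum. Hence there are $U,\sigma>0$ and $N\ge1$ such that, with $J=\{j\in\Z^d:0<|j|\le N\}$,
\begin{equation}\label{nondeg}
\|v\|\le U\qquad\text{and}\qquad\sum_{j\in J}|\hat v(j)\cdot\xi|^2\ge\sigma^2|\xi|^2\quad\text{for all }\xi\in\R^d.
\end{equation}
In Sections~\ref{s:strategy}--\ref{s:mixing} we assume that $v$ is smooth, and we allow constants to depend only on $d,U,N,\sigma$, unless stated otherwise. The general case follows by mollification, see Appendix~\ref{s:app}.

As in \cite{NS}, we study the two-point correlation function. We do so in the frame that moves with the profile, setting
\[
f(t,x,z)=\EX\big[\theta(t,x+Y_t)\,\overline{\theta(t,z+Y_t)}\big].
\]
With the notation $\gp=\nabla_x+\nabla_z$, it solves the \emph{two-point equation}
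\begin{equation}\label{two}
\partial_tf+v(x)\cdot\nabla_xf+v(z)\cdot\nabla_zf=\nu\,\gp\cdot\gp f+\kappa\Delta_{x,z}f
\end{equation}
on $\T^d\times\T^d$, see \eqref{ito}. The condition $\int f\dd x=0$ is preserved in time, because $\int f\dd x$ solves an advection-diffusion equation in $z$. Our central estimate is a spectral gap in the unweighted space $L^2$.

\begin{theorem}\label{T:two}
Under \eqref{nondeg}, for all $\nu>0$ and $\kappa\ge0$, every smooth solution of \eqref{two} with $\int f\dd x=0$ satisfies
\[
\|f(t)\|\le\e^{1-c\Lambda t}\|f(0)\|\qquad\text{for all }t\ge0 .
\]
\end{theorem}

Here is the idea. The noise damps every part of $f$ except the functions of $x-z$, which encode the energy spectrum of $\theta$. A Fourier mode $j$ of the profile moves wave vectors $k$ along lines parallel to $j$. Its strength $|\hat v(j)\cdot k|$ is constant on each such line, by incompressibility. By \eqref{nondeg}, it is comparable to $|k|$ for at least one $j\in J$. That mode turns the direction of $k$ towards $\pm j$ at a rate of order one, however large $k$ is. We construct a bounded operator $M$ that records this turning. Then $\la Mf,f\ra$ changes at a rate comparable to $\|f\|^2$, up to errors that the noise dissipates. Since $M$ is bounded, $f$ has to decay.

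Several known ideas enter. Positive commutators go back to Mourre \cite{Mourre}. The use of a bounded corrector on the kernel of the dissipation is the $L^2$ form of hypocoercivity \cite{DMS}, in contrast to the $H^1$ form \cite{Villani} employed in \cite{NS}. The geometric mechanism is the absence of an invariant measure on projective space, as in Furstenberg's criterion \cite{Furstenberg}. The fact that $M$ needs to act on one variable only parallels Bekka's theory of amenable representations \cite{Bekka}. One-dimensional estimates along paths in the Fourier lattice were used for transport noise in \cite{LTZ}.

The following two propositions lead from Theorem~\ref{T:two} to Theorem~\ref{T:main}. Both are proved in Section~\ref{s:mixing}.

\begin{proposition}\label{P:mean}
Under \eqref{nondeg}, every mean-zero solution of \eqref{AD} satisfies
\begin{equation}\label{modes}
\sup_k\EX|\hat\theta(t,k)|^2\le\e^{1-c\Lambda t}\|\theta_0\|^2 ,
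\end{equation}
and consequently $\EX\|\theta(t)\|_{\dot H^{-1}}^2\lesssim\e^{-c\Lambda t}\|\theta_0\|^2$.
\end{proposition}

\begin{proposition}\label{P:as}
Under \eqref{nondeg}, the conclusions of Theorem~\ref{T:main} hold for smooth $v$, with constants depending only on $d,U,N,\sigma$. If $D$ is to be independent of $\kappa$, then $C$ depends also on an upper bound $L$ for $\|\nabla v\|_{L^\infty}$.
\end{proposition}

\section{The commutator estimate}\label{s:comm}

The proof of Theorem~\ref{T:two} has two ingredients. The first is an inequality for functions of a single variable.

\begin{proposition}\label{P:comm}
There is a self-adjoint operator $M$ on $L^2(\T^d)$, preserving smoothness and satisfying $\|M\|+\|[\nabla,M]\|\lesssim1$, such that the form
\[
Q(g)=2\re\la Mg,v\cdot\nabla g\ra
\]
obeys, for every smooth mean-zero $g$ and every $l\in\Z^d$,
\begin{equation}\label{comm}
Q(g)\ge\frac{\sigma^2}4\|g\|^2-C\|(\nabla-il)g\|\big(\|g\|+\|vg\|\big).
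\end{equation}
\end{proposition}

It is essential that $C$ does not depend on $l$. The second ingredient controls the term $\|vg\|$ by the kinetic energy alone.

\begin{lemma}\label{L:nash}
Every smooth solution of \eqref{two} satisfies $\|v(x)f(t)\|\lesssim\|f(0)\|$ for $t\ge1/\nu$.
\end{lemma}

We construct $M$ in Subsection~\ref{ss:M} and prove Proposition~\ref{P:comm} in Subsection~\ref{ss:off}. Lemma~\ref{L:nash} and Theorem~\ref{T:two} are proved in Subsection~\ref{ss:two}.

\subsection{The multiplier}\label{ss:M}

For $j\in J$ and $\xi\in\R^d$, let
\[
s_j(\xi)=\frac{\xi\cdot j}{|j|},\qquad r_j(\xi)=\sqrt{|\xi|^2-s_j(\xi)^2}
\]
be the coordinate along $j$ and the distance to the line $\R j$. Incompressibility reads $\hat v(j)\cdot j=0$. Thus $\hat v(j)\cdot\xi$ and $r_j(\xi)$ are both unchanged when a multiple of $j$ is added to $\xi$, and
\begin{equation}\label{perp}
|\hat v(j)\cdot\xi|\le|\hat v(j)|\,r_j(\xi).
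\end{equation}
Set $R=3NU/\sigma$ and $\delta=\sigma^2/(4U^2)$. Let $\chi$ be the odd function with
\[
\chi(y)=y\quad\text{for }0\le y\le R,\qquad\chi(y)=\max\{0,R-\delta(y-R)\}\quad\text{for }y\ge R.
\]
It is Lipschitz and compactly supported, with $\chi'=1$ on $(-R,R)$ and $\chi'\ge-\delta$ almost everywhere. We define
\[
m_j(\xi)=\frac{i\,\hat v(j)\cdot\xi}{|j|\,r_j(\xi)}\,\chi\Big(\frac{s_j(\xi)}{r_j(\xi)}\Big),
\]
with $m_j(\xi)=0$ if $r_j(\xi)=0$, and
\begin{equation}\label{M}
Me_k=\sum_{j\in J}m_j\big(k+\tfrac j2\big)\,e_{k+j}.
\end{equation}

\begin{lemma}\label{L:symb}
For all $j\in J$ and $\xi,\eta\in\R^d$, we have $m_{-j}=\overline{m_j}$, $|m_j|\lesssim1$, and
\begin{equation}\label{lip}
|\xi|\,|m_j(\xi)-m_j(\eta)|\lesssim|\xi-\eta|.
\end{equation}
Moreover, $M$ is self-adjoint, preserves smoothness, and $\|M\|+\|[\nabla,M]\|\lesssim1$.
\end{lemma}

\begin{proof}
The symmetry holds because $v$ is real and $\chi$ is odd. Boundedness follows from \eqref{perp}. The function $m_j$ is homogeneous of degree zero. Since $\chi$ has compact support, $m_j$ vanishes on a conical neighbourhood of $\R j$, and so it is Lipschitz on the unit sphere. For $\xi,\eta\ne0$, estimate \eqref{lip} now follows from
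\[
|\xi|\,\Big|\frac\xi{|\xi|}-\frac\eta{|\eta|}\Big|\le2|\xi-\eta|.
\]
If $\xi$ or $\eta$ vanishes, it follows from boundedness.

Self-adjointness follows from $m_{-j}=\overline{m_j}$ and the evaluation at the midpoint in \eqref{M}. Finally, $[\nabla,M]e_k=\sum_jij\,m_j(k+\frac j2)e_{k+j}$. Hence both $M$ and $[\nabla,M]$ are finite sums of bounded Fourier multipliers composed with shifts of the lattice.
\end{proof}

The next lemma is the only place where non-degeneracy is used.

\begin{lemma}\label{L:diag}
For every $k\in\Z^d\setminus\{0\}$, we have $Q(e_k)\ge\sigma^2/4$.
\end{lemma}

\begin{proof}
Write $s_j=s_j(k)$ and $r_j=r_j(k)$. Indices with $r_j=0$ contribute nothing and are omitted from the next two sums. Since $v\cdot\nabla e_k=\sum_{j\in\Z^d}i(\hat v(j)\cdot k)e_{k+j}$, we have
\[
Q(e_k)=2\sum_{j\in J}\frac{|\hat v(j)\cdot k|^2}{|j|r_j}\,\chi\Big(\frac{s_j+|j|/2}{r_j}\Big).
\]
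Pairing $j$ with $-j$ and using that $\chi$ is odd, we obtain
\[
Q(e_k)=\sum_{j\in J}\frac{|\hat v(j)\cdot k|^2}{r_j^2}\,w_j,\qquad w_j=\frac{r_j}{|j|}\Big[\chi\Big(\frac{s_j+|j|/2}{r_j}\Big)-\chi\Big(\frac{s_j-|j|/2}{r_j}\Big)\Big].
\]
The number $w_j$ is an average of $\chi'$, so $w_j\ge-\delta$. Call $j$ \emph{good} if $|s_j|+|j|/2\le Rr_j$. In this case $w_j=1$. If $j$ is not good, then $Rr_j<|k|+N/2\le2N|k|$, and \eqref{perp} gives
\[
\sum_{j\text{ not good}}|\hat v(j)\cdot k|^2\le\frac{4N^2U^2}{R^2}|k|^2=\frac49\sigma^2|k|^2.
\]
By \eqref{nondeg}, the sum over the good indices is at least $\frac59\sigma^2|k|^2$. We use $r_j\le|k|$ for the good indices and \eqref{perp} for the others, and conclude that
\[
Q(e_k)\ge\frac59\sigma^2-\delta U^2\ge\frac{\sigma^2}4.\qedhere
\]
\end{proof}

\subsection{The off-diagonal terms}\label{ss:off}

A direct estimate of the commutator of $M$ with $v\cdot\nabla$ would involve $\nabla v$. We avoid this by freezing the symbol at the frequency $l$.

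\begin{proof}[Proof of Proposition~\ref{P:comm}]
Fix $l$ and let $p(x)=\sum_{j\in J}m_j(l)e_j(x)$, which is a real trigonometric polynomial. Since $v$ is divergence free, integration by parts gives
\begin{align*}
\la(M-p)g,v\cdot\nabla g\ra&=-\la\nabla((M-p)g),vg\ra,\\
\re\la pg,v\cdot\nabla g\ra&=-\tfrac12\la(\nabla p)g,vg\ra .
\end{align*}
Therefore
\begin{equation}\label{QG}
Q(g)=-2\re\la Gg,vg\ra,\qquad\text{where}\quad Gg=\nabla((M-p)g)+\tfrac12(\nabla p)g.
\end{equation}
The vector-valued operator $G$ acts by
\[
Ge_k=\sum_{j\in J}G_j(k)e_{k+j},\qquad G_j(k)=i(k+j)\big(m_j(k+\tfrac j2)-m_j(l)\big)+\tfrac i2j\,m_j(l).
\]
Applying Lemma~\ref{L:symb} with $\xi=k+j/2$ and $\eta=l$, we find, uniformly in $l$,
\begin{equation}\label{Gj}
|G_j(k)|\lesssim1+|k-l|.
\end{equation}

Now write $g=\alpha e_l+h$ with $h\perp e_l$, and abbreviate $X=\|(\nabla-il)g\|$. All frequencies of $h$ satisfy $|k-l|\ge1$. Together with \eqref{Gj}, this yields
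\[
\|h\|\le X,\qquad\|Gh\|\lesssim X,\qquad\|Ge_l\|_{L^\infty}\lesssim1 .
\]
We expand
\[
\la Gg,vg\ra=|\alpha|^2\la Ge_l,ve_l\ra+\la Gh,vg\ra+\alpha\la Ge_l,vh\ra .
\]
The second term on the right is bounded by $CX\|vg\|$. The third is bounded by $|\alpha|\,\|Ge_l\|_{L^\infty}\|v\|\,\|h\|\lesssim X\|g\|$. Hence \eqref{QG} implies
\[
Q(g)\ge|\alpha|^2Q(e_l)-CX\big(\|g\|+\|vg\|\big).
\]
If $l=0$, then $\alpha=0$ because $g$ has zero mean. In all cases, Lemma~\ref{L:diag} thus gives $|\alpha|^2Q(e_l)\ge\sigma^2|\alpha|^2/4$. Since $|\alpha|^2=\|g\|^2-\|h\|^2\ge\|g\|^2-X\|g\|$, estimate \eqref{comm} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{T:two}}\label{ss:two}

We recall Nash's estimate \cite{Nash}, see also \cite{CKRZ} for the periodic setting. If $v$ is smooth and divergence free and $\partial_tn+v\cdot\nabla n=\mu\Delta n$ on $\T^d$, then
\begin{equation}\label{nash}
\|n(t)\|_{L^\infty}\le C_d\|n(0)\|_{L^1}\qquad\text{for }\mu t\ge1.
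\end{equation}
The constant depends only on $d$. Indeed, the drift drops out of the energy balance, so Nash's inequality gives an $L^1\to L^2$ bound independent of $v$, and the adjoint equation gives the $L^2\to L^\infty$ bound.

\begin{proof}[Proof of Lemma~\ref{L:nash}]
The function $|f|^2$ is a subsolution of \eqref{two}. Integration in $z$ removes all terms that contain a $z$-derivative. Hence $n=\int|f|^2\dd z$ satisfies
\[
\partial_tn+v\cdot\nabla n\le(\nu+\kappa)\Delta n .
\]
By the comparison principle and \eqref{nash}, we have $n(t,x)\le C_d\|f(0)\|^2$ for $t\ge1/\nu$. It remains to note that $\|v(x)f\|^2=\int|v|^2n\dd x\le U^2\|n\|_{L^\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:two}]
Let $\|f(0)\|=1$. The energy balance reads
\begin{equation}\label{energy}
\frac12\frac{\dd}{\dd t}\|f\|^2+\mathcal E=0,\qquad\mathcal E=\nu\|\gp f\|^2+\kappa\|\nabla_{x,z}f\|^2 .
\end{equation}
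Thus $\|f\|$ is non-increasing and $\int_0^\infty\mathcal E\dd t\le\frac12$.

Let $M$ act on the variable $x$, and set $\Psi=\la Mf,f\ra$. Then $|\Psi|\lesssim1$ and $\Psi'=2\re\la Mf,\partial_tf\ra$. We treat the terms of \eqref{two} in turn.

\medskip\noindent\emph{Transport in $z$.} The operator $v(z)\cdot\nabla_z$ is skew-symmetric and commutes with $M$, so it does not contribute.

\medskip\noindent\emph{Transport in $x$.} Expand $f=\sum_lf_l(x)e_{-l}(z)$. Each $f_l$ has zero mean, and
\[
\|\gp f\|^2=\sum_l\|(\nabla-il)f_l\|^2,\qquad\|v(x)f\|^2=\sum_l\|vf_l\|^2 .
\]
By Proposition~\ref{P:comm} and the Cauchy--Schwarz inequality, the contribution to $\Psi'$ is
\[
-\sum_lQ(f_l)\le-\frac{\sigma^2}4\|f\|^2+C\|\gp f\|\big(\|f\|+\|v(x)f\|\big).
\]

\medskip\noindent\emph{Diffusion.} We integrate by parts and use the bounds on $M$ and $[\nabla,M]$, as well as Poincar\'e's inequality $\|f\|\le\|\nabla_xf\|$. The two diffusion terms then contribute at most $C\mathcal E+C\nu\|\gp f\|\|f\|$.

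\medskip
Combining these bounds with Lemma~\ref{L:nash}, we obtain
\[
\Psi'+\frac{\sigma^2}4\|f\|^2\le C\mathcal E+C(1+\nu)\|\gp f\|\qquad\text{for }t\ge1/\nu .
\]
We integrate over $[1/\nu,1/\nu+T]$. By \eqref{energy}, the integral of $\|\gp f\|$ is at most $\sqrt{T/\nu}$. Since $\|f\|$ is non-increasing and $(1+\nu)^2/\nu\le2/\gamma$, we arrive at
\[
\|f(1/\nu+T)\|^2\lesssim\frac1T+\frac1{\sqrt{\gamma T}}.
\]
Choose $T=K/\gamma$ with a large constant $K$. As $\gamma\le\min\{1,\nu\}$, we get $\|f(\tau)\|\le\e^{-1}$ for $\tau=(K+1)/\gamma$. Iteration gives $\|f(t)\|\le\e^{1-t/\tau}$. On the other hand, \eqref{energy} and Poincar\'e's inequality give $\|f(t)\|\le\e^{-\kappa t}$. The geometric mean of these two bounds proves the theorem.
\end{proof}

\section{Mixing and enhanced dissipation}\label{s:mixing}

\begin{proof}[Proof of Proposition~\ref{P:mean}]
By density, we may assume that $\theta_0$ is smooth with $\|\theta_0\|=1$. Then $\|f(0)\|=1$, and $\EX|\hat\theta(t,k)|^2$ is the Fourier coefficient of $f(t)$ at $(k,-k)$. Thus \eqref{modes} follows from Theorem~\ref{T:two}. Since $\|\theta(t)\|\le1$, we have for every $K\ge1$
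\[
\EX\|\theta(t)\|_{\dot H^{-1}}^2\le K^{-2}+(3K)^d\e^{1-c\Lambda t}.
\]
Optimising over $K$ gives the second assertion.
\end{proof}

The passage from second moments to almost sure bounds follows the scheme of \cite{DKK,BBPS22}. To cover all diffusivities at once, we add the observation that the solution operator is Lipschitz in $\log\kappa$.

\begin{proof}[Proof of Proposition~\ref{P:as}]
If $\kappa\ge\gamma$, both \eqref{mixing} and \eqref{diss} follow from $\|S_t\|_{L^2\to L^2}\le\e^{-\kappa t}\le\e^{-\Lambda t/2}$, for any $D\ge1$. Otherwise $\kappa\le1$ and $\Lambda\le2\gamma$. It is thus enough to treat $\kappa\le1$ and to obtain a rate $c\gamma$.

Let $S^\kappa_{s,t}$ be the solution operator from time $s$ to time $t$, and set $A(s,t,\kappa)=\|S^\kappa_{s,t}\|_{\mix}$. For any operator $T$ of norm at most $2$ on the mean-zero functions in $L^2$, and any $K\ge1$, truncating the frequencies gives
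\begin{equation}\label{trunc}
\|T\|_{\mix}\le\frac4K+\sum_{0<|k|,|l|\le K}|\la Te_l,e_k\ra| .
\end{equation}

\medskip\noindent\emph{Step 1: Fixed parameters.} After conjugation with the translation by $Y_s$, the operator $S^\kappa_{s,t}$ has the law of $S^\kappa_{0,t-s}$. We insert \eqref{modes} into \eqref{trunc} and optimise over $K$, which gives
\begin{equation}\label{EA}
\EX A(s,t,\kappa)\lesssim\e^{-c\gamma(t-s)}.
\end{equation}

\medskip\noindent\emph{Step 2: Continuity.} By \eqref{AD} and its adjoint, the derivatives of $\la S^\kappa_{s,t}e_l,e_k\ra$ in $s$ and $t$ are bounded by $UK+K^2$ for $|k|,|l|\le K$. Applying \eqref{trunc} to a difference of solution operators, we see that
\begin{equation}\label{holder}
|A(s,t,\kappa)-A(s',t',\kappa)|\lesssim\big(|s-s'|+|t-t'|\big)^{1/(2d+3)}.
\end{equation}
For the dependence on $\kappa$, we use Duhamel's formula
\[
\la(S^\kappa_{s,t}-S^{\kappa'}_{s,t})g,h\ra=(\kappa'-\kappa)\int_s^t\big\la\nabla S^\kappa_{s,r}g,\nabla(S^{\kappa'}_{r,t})^*h\big\ra\dd r .
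\]
For $\kappa,\kappa'>0$, we bound the right-hand side by the energy balances of the forward and the adjoint equation. For $\kappa'=0$, we use instead that the $\dot H^1$ norm grows at most at rate $L$ under both equations. This yields
\begin{equation}\label{kappa}
|A(s,t,\kappa)-A(s,t,\kappa')|\le\frac{|\kappa-\kappa'|}{2\sqrt{\kappa\kappa'}},\qquad|A(s,t,\kappa)-A(s,t,0)|\le\kappa\,\e^{(L+1)t}.
\end{equation}

\medskip\noindent\emph{Step 3: The random constant.} Let $I$ be either a single value of $\kappa$ or, if dependence on $L$ is allowed, the whole interval $[0,1]$. For integers $n\ge1$, set
\[
Z_n=\sup\{A(s,t,\kappa):0\le s\le1,\ n\le t\le n+1,\ \kappa\in I\}.
\]
Given $\eps\in(0,1]$, we discretise $s$ and $t$ with mesh size $\eps^{2d+3}$. If $I=[0,1]$, we discretise $\kappa$ by the point $0$ and the points $\e^{-m\eps}$, $m=0,1,\dots$, stopping at the first one below $\eps\,\e^{-(L+1)(n+1)}$. The resulting deterministic net has at most $Cn\eps^{-4d-8}$ points. By \eqref{holder} and \eqref{kappa}, $Z_n$ exceeds the maximum of $A$ over the net by at most $C\eps$. Hence \eqref{EA} gives
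\[
\EX Z_n\lesssim\eps+n\,\eps^{-4d-8}\e^{-c\gamma n}.
\]
With $\eps=\e^{-c\gamma n/(4d+9)}$, we obtain $\EX Z_n\lesssim n\,\e^{-2\lambda n}$ for some $\lambda=c'\gamma\le1$. We define
\[
D=\e^2\Big(1+\sum_{n\ge1}\e^{\lambda n}Z_n\Big).
\]
Then $\EX D\lesssim\gamma^{-2}$, and
\begin{equation}\label{AD2}
A(s,t,\kappa)\le\e^{-1}D\,\e^{-\lambda t}\qquad\text{for }0\le s\le1\le t,\ \kappa\in I.
\end{equation}
Together with the trivial bound for $t\le1$, this proves \eqref{mixing} for $q=1$.

\medskip\noindent\emph{Step 4: Dissipation.} Let $\kappa>0$ and $t\ge2$, and let $g,h$ be mean-zero unit vectors in $L^2$. By the energy balance, there are $s\in[0,1]$ and $t'\in[t-1,t]$ such that
\[
\|\nabla S^\kappa_{0,s}g\|^2\le\frac1{2\kappa},\qquad\|\nabla(S^\kappa_{t',t})^*h\|^2\le\frac1{2\kappa}.
\]
Using \eqref{AD2}, we find
\[
|\la S^\kappa_{0,t}g,h\ra|\le\frac{A(s,t',\kappa)}{2\kappa}\le\frac D\kappa\,\e^{-\lambda t}.
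\]
This is \eqref{diss} for $q=1$, the case $t\le2$ being trivial. Both operator norms under consideration are at most $1$. They are therefore bounded by their own $q$-th roots, which gives the estimates for all $q\ge1$.
\end{proof}

\section{Lower bounds}\label{s:lower}

In this section, the constants may depend on $v$, and $U=\|v\|$.

\subsection{Degenerate profiles}

\begin{proof}[Proof of Theorem~\ref{T:deg}]
Let $\xi\cdot v$ be constant, and fix $t$ and an integer $n\ge1$. By Dirichlet's approximation theorem, there is $k\in\Z^d\setminus\{0\}$ with $|k|\lesssim n^{d-1}$ whose distance to $\R\xi$ is at most $C/n$. Then $\|k\cdot(v-\hat v(0))\|\lesssim1/n$. We take $\theta_0=e_k$ and test \eqref{AD} with $e_k$. Since $\|\theta\|\le1$, the coefficient $F=\hat\theta(\cdot,k)$ satisfies
\[
\big|F'+(\kappa|k|^2+ik\cdot\hat v(0))F\big|\lesssim\frac1n .
\]
Hence $|F(t)|\ge1-\kappa|k|^2t-Ct/n$. Choose $n$ comparable to $1+t$ with $Ct/n\le\frac14$. The assumption on $\kappa$ ensures $\kappa|k|^2t\le\frac14$, so that $|F(t)|\ge\frac12$. It remains to note that $\|S_t\|_{L^2\to L^2}\ge|F(t)|$ and $\|S_t\|_{\mix}\ge|k|^{-2}|F(t)|$.
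\end{proof}

\subsection{Optimality of the rate}

We will also need shifts with a drift, $Y_t=\sqrt{2\nu}\,W_t+Vt$, and we write $\EX_V$ for the corresponding expectation. For $k\in\Z^d$, the function
\[
u(t,x)=\EX_V\big[\e^{-ik\cdot Y_t}\theta(t,x+Y_t)\big]
\]
solves, by Appendix~\ref{s:app},
\begin{equation}\label{one}
\partial_tu+v\cdot\nabla u=\kappa\Delta u+\nu(\nabla-ik)^2u+V\cdot(\nabla-ik)u,\qquad u(0)=\theta_0 .
\end{equation}
Since translations are isometries of $\dot H^{-1}$,
\begin{equation}\label{jensen}
\|u(t)\|_{\dot H^{-1}}\le\|\theta_0\|_{\dot H^1}\,\EX_V\|S_t\|_{\mix}.
\end{equation}

We use two facts from spectral theory. First, a non-zero eigenvalue of a compact operator is isolated, so every operator that is close in norm has an eigenvalue nearby. Second, we use Keldysh's theorem \cite[Chapter V, Theorem 8.1]{GK}: if $H$ is an injective self-adjoint operator in some Schatten class, and $I+T$ is invertible with $T$ compact, then the root vectors of $(I+T)H$ are complete. In particular, $(I+T)H$ has a non-zero eigenvalue. The role of first integrals in the limit of large drift is classical, see \cite{BHN,CKRZ}.

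\begin{proof}[Proof of Theorem~\ref{T:opt}(a)]
\emph{Strong noise.} Let $\nu\ge2U$. We take $k=(1,0,\dots,0)$, $V=0$ and $\theta_0=e_k$, and we write $u=\alpha e_k+h$ with $h\perp e_k$. We have $\|v\cdot\nabla e_k\|\le U$, and $h$ contains neither the frequency $0$ nor $k$. Testing \eqref{one} with $e_k$ and with $h$ therefore gives, for almost every $t$,
\[
|\alpha|'\ge-\kappa|\alpha|-U\|h\|,\qquad\|h\|'\le-(\kappa+\nu)\|h\|+U|\alpha| .
\]
As long as $\alpha\ne0$, the ratio $\beta=\|h\|/|\alpha|$ obeys $\beta'\le U-\nu\beta+U\beta^2$, with $\beta(0)=0$. The right-hand side is non-positive at $\beta=2U/\nu$. By comparison, $\beta\le2U/\nu$, and hence
\[
|\alpha(t)|\ge\e^{-(\kappa+2U^2/\nu)t}.
\]
In particular, $\alpha$ never vanishes. Since $2U^2/\nu\le(2U^2+\frac12)\gamma$, estimate \eqref{lower} follows from \eqref{jensen}.

\medskip\noindent\emph{Weak noise.} Let $\nu\le2U$, and suppose that $v$ has a non-constant first integral in $H^1$. On the Hilbert space $\dot H^1$ of mean-zero functions, consider
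\[
H=(-\Delta)^{-1},\qquad B=(-\Delta)^{-1}v\cdot\nabla,\qquad\mathcal R_a=(I+aB)^{-1}H\quad(a\ge0).
\]
The operator $H$ is positive and injective, and it belongs to a Schatten class. The operator $B$ is skew-adjoint, and it is compact because $v$ is bounded. By Keldysh's theorem, every $\mathcal R_a$ has positive spectral radius.

As $a\to\infty$, the spectral theorem shows that $(I+aB)^{-1}$ converges strongly to the orthogonal projection $P$ onto $\ker B$. This kernel consists of the mean-zero first integrals, so $P\ne0$. Since $H$ is compact, $\mathcal R_a$ converges in norm to $\mathcal R_\infty=PH$, whose spectral radius is $\|PHP\|>0$. The spectral radius of $\mathcal R_a$ is thus a positive lower semicontinuous function on $[0,\infty]$. It is therefore bounded below by some $r_0>0$.

Put $\mu=\nu+\kappa$, and choose $\varphi\ne0$ with $\mathcal R_{1/\mu}\varphi=\zeta\varphi$ and $|\zeta|\ge r_0$. This means that
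\[
-\mu\Delta\varphi+v\cdot\nabla\varphi=\frac\mu\zeta\varphi .
\]
Testing with $\varphi$ gives $r_0\|\nabla\varphi\|^2\le\|\varphi\|^2\le\|\varphi\|_{\dot H^{-1}}\|\nabla\varphi\|$. For $k=V=0$ and $\theta_0=\varphi$, the solution of \eqref{one} is $u=\e^{-\mu t/\zeta}\varphi$. By \eqref{jensen},
\[
\EX\|S_t\|_{\mix}\ge r_0\,\e^{-\mu t/r_0}.
\]
Since $\mu\le(1+4U^2)\Lambda$, this proves \eqref{lower}.
\end{proof}

The idea behind part (b) is that a fast drift of the centre averages out the flow, and that such a drift has only exponentially small probability.

\begin{proof}[Proof of Theorem~\ref{T:opt}(b)]
Let $k=(1,0,\dots,0)$ and $V=a\omega$, where the components of $\omega\in\R^d$ are rationally independent. On mean-zero functions, \eqref{one} reads $\partial_tu=-\mathcal L_au$ with
\[
\mathcal L_a=-\nu(\nabla-ik)^2+v\cdot\nabla-a\,\omega\cdot(\nabla-ik).
\]
By the Lax--Milgram lemma, $(1+\mathcal L_a)^{-1}$ is bounded from $L^2$ to $H^1$, uniformly in $a$.

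Let $a_n\to\infty$ and $g_n\rightharpoonup g$ in $L^2$. The sequence $(1+\mathcal L_{a_n})^{-1}g_n$ is precompact in $L^2$. Dividing its equation by $a_n$, we see that any limit point $w$ satisfies $\omega\cdot(\nabla-ik)w=0$, so that $w=\alpha e_k$. Testing the equation with $e_k$ gives $(1+ik\cdot\hat v(0))\alpha=\la g,e_k\ra$. It follows that $(1+\mathcal L_a)^{-1}$ converges in operator norm to
\[
(1+ik\cdot\hat v(0))^{-1}\la\,\cdot\,,e_k\ra e_k .
\]
For large $a$, the operator $\mathcal L_a$ therefore has an eigenvalue $z_a$ with $\re z_a\to0$. We fix $a$ such that $\re z_a<\lambda$, and we take the eigenfunction as initial datum. Then \eqref{jensen} yields $\EX_V\|S_t\|_{\mix}\ge c_a\e^{-t\re z_a}$ for some $c_a>0$.

By the Cameron--Martin formula, the law of the drifted path on $[0,t]$ has the density $\exp(V\cdot Y_t/2\nu-|V|^2t/4\nu)$. For $q>1$, H\"older's inequality thus gives
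\[
c_a\e^{-t\re z_a}\le\big(\EX\|S_t\|_{\mix}^q\big)^{1/q}\exp\Big(\frac{|V|^2t}{4\nu(q-1)}\Big).
\]
If $\sup_t\e^{\lambda t}\|S_t\|_{\mix}$ has a finite $q$-th moment, we let $t\to\infty$ and obtain
\[
\lambda\le\re z_a+\frac{|V|^2}{4\nu(q-1)}.
\]
This is false for large $q$.
\end{proof}

\subsection{A pathwise bound}

We close with a lower bound that holds for every path and is uniform in $\kappa\le1$. The argument is a variant of Herman's subharmonicity method \cite{Herman}. The profiles
\[
v_a(x)=(\sin x_2,\,\sin x_1,\,a\cos x_1)\qquad\text{on }\T^3
\]
are non-degenerate for $a\ne0$, so Theorem~\ref{T:main} applies to them.

\begin{proposition}\label{P:path}
Let $\theta_a$ solve \eqref{AD} with profile $v_a$ and initial datum $\e^{ix_3}$. For every continuous path $Y$, every $\kappa\ge0$ and every $t>0$,
\[
\frac1\pi\int_\R\log\frac1{\|\theta_a(t)\|_{\dot H^{-1}}}\,\frac{\dd a}{1+a^2}\le(2+\kappa)\,t .
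\]
\end{proposition}

The integrand is non-negative. Hence, for given $Y$, $t$ and $\kappa\le1$, we have $\|\theta_a(t)\|_{\dot H^{-1}}\ge\e^{-Kt}$ outside a set of amplitudes of Cauchy measure at most $3/K$. The exceptional set may depend on $Y$, $t$ and $\kappa$.

\begin{proof}
We have $\theta_a=\e^{ix_3-\kappa t}g_a(t,x_1,x_2)$, where $g_a(0)=1$ and
\[
\partial_tg_a+v_0(x-Y_t)\cdot\nabla g_a+ia\cos(x_1-Y^1_t)\,g_a=\kappa\Delta g_a .
\]
The parameter $a$ multiplies a bounded potential. Therefore $F(a)=\int g_a(t)\dd x$ extends to an entire function with $|F(a)|\le\e^{t|\im a|}$. For $a=i$ the potential is real, and the maximum principle gives $F(i)\ge\e^{-t}$. The function $\e^{iat}F(a)$ is bounded and holomorphic in the upper half-plane. By the Poisson--Jensen inequality,
\[
\frac1\pi\int_\R\log|F(a)|\,\frac{\dd a}{1+a^2}\ge\log|\e^{-t}F(i)|\ge-2t .
\]
Since $\|\theta_a(t)\|_{\dot H^{-1}}\ge\e^{-\kappa t}|F(a)|$ for real $a$, the claim follows.
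\end{proof}

\appendix
\section{Rough profiles and averaged equations}\label{s:app}

\subsection{Well-posedness and approximation}

Fix a continuous path $Y$ and a bounded initial datum. For $\kappa>0$, equation \eqref{AD} has at most one weak solution in $L^\infty_{t,x}\cap L^2_tH^1_x$. Indeed, such a solution has $\partial_t\theta\in L^2_tH^{-1}_x$ and can be used as a test function, and the advection term vanishes because $|\theta|^2\in H^1$. For $\kappa=0$, we use Ambrosio's theorem \cite{Ambrosio}: the transport equation with a divergence-free field in $L^1_tBV_x$ has at most one bounded weak solution.

Let $v_n$ be standard mollifications of $v$. The corresponding solutions $\theta_n$ are bounded in $L^\infty$, and also in $L^2_tH^1_x$ if $\kappa>0$. Each of their Fourier coefficients is Lipschitz in time, uniformly in $n$. Every limit point solves \eqref{AD}. Hence the solution exists, and $\theta_n(t)\rightharpoonup\theta(t)$ in $L^2$ for every $t$. All solution operators are contractions in $L^2$. Thus $S_t$ extends to $L^2$, and the weak convergence persists for such data.

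\begin{proof}[Proof of Theorem~\ref{T:main}]
For large $n$, the fields $v_n$ satisfy \eqref{nondeg} with $U$, $N$ and $\sigma/2$. Mollification does not increase the Lipschitz constant. Let $D_n$ be the random constants given by Proposition~\ref{P:as}, and set $D=\liminf_nD_n$. Fatou's lemma gives $\EX D\lesssim\gamma^{-2}$. For every path with $D<\infty$, we pass to the limit in \eqref{mixing} and \eqref{diss} along a subsequence with $D_n\to D$, using weak lower semicontinuity of the norms. If $v$ is Lipschitz, the $D_n$ do not depend on $\kappa$, and neither does $D$.
\end{proof}

In the same way, Proposition~\ref{P:mean} extends to all non-degenerate profiles.

\subsection{The averaged equations}

Let $v$ and $\theta_0$ be smooth, and let $Y_t=\sqrt{2\nu}\,W_t+Vt$. The solution $\theta$ is adapted and continuously differentiable in time. Its spatial derivatives obey deterministic bounds on bounded time intervals. The $m$-th Fourier coefficient of $\vartheta(t,x)=\e^{-ik\cdot Y_t}\theta(t,x+Y_t)$ is $\e^{i(m-k)\cdot Y_t}\hat\theta(t,m)$. It\^o's formula therefore gives
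\begin{equation}\label{ito}
\dd\vartheta=\big(-v\cdot\nabla+\kappa\Delta+\nu(\nabla-ik)^2+V\cdot(\nabla-ik)\big)\vartheta\dd t+\sqrt{2\nu}\,(\nabla-ik)\vartheta\cdot\dd W_t .
\end{equation}
For $k=V=0$, we apply the product rule to $\vartheta(t,x)\overline{\vartheta(t,z)}$. The quadratic covariation produces the term $2\nu\nabla_x\cdot\nabla_z$, and taking expectations yields \eqref{two}.

Taking expectations in \eqref{ito} itself yields \eqref{one}. This equation extends to bounded profiles and $L^2$ data by the approximation above. Indeed, the corresponding functions $u_n$ converge weakly to $u$ and are bounded in $L^2_tH^1_x$, a class in which \eqref{one} has a unique solution.

\end{document}
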